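# THREE-POINT DISCRETE PAINLEVÉ EQUATIONS: AN EXACT CRITERION AND A COMPLETE LIST

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the singularity structures of all three-point birational mappings with linear or quadratic degree growth. No QRT form, bound on the degree or confinement property is assumed, only that the singularity structure does not change with $n$. A number $\kappa$, read off from the singularity patterns, decides integrability: the entropy vanishes if and only if $\kappa\le2$. It follows that there are exactly 58 types of three-point discrete Painlevé equations. Each type is realised explicitly, and all equations of a given type are limits of one generic family. Twenty-three of the types cannot be reached by deautonomising a QRT mapping with its singularity patterns preserved.

## 1. Introduction.

Discrete Painlevé equations (d-P's) were first met as three-point mappings
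$$x_{n+1}=\frac{f_1(x_n)-x_{n-1}f_2(x_n)}{f_4(x_n)-x_{n-1}f_3(x_n)},\qquad n\in\mathbb Z.\tag{1.1}$$
Here the $f_j$ are polynomials without a common factor, their complex coefficients may depend on $n$, and $\Delta=f_1f_3-f_2f_4\not\equiv0$. We write $d_n$ for their largest degree.

Ramani and Grammaticos [1] obtained many such equations from the five standard d-P's. They took limits, or cancelled factors in the underlying QRT mapping [2] and deautonomised again by singularity confinement [3]. They also pointed out that a classification was lacking. Further equations followed in [4].

Sakai [5] classified the surfaces on which d-P's live. Mase [6] proved that a mapping with a space of initial conditions, unbounded degrees and zero entropy belongs to Sakai's scheme. These results hold up to birational changes of both variables, and do not say which equations can be written as (1.1). Extensive lists of equations related to $E_8^{(1)}$ were derived in [7,8] by singularity analysis of prescribed forms. The entropy of a given mapping can be computed by Halburd's method [9] or by full deautonomisation [10,11]. For autonomous mappings the possible growth rates are known [12], and orbit data have been used to analyse families of quadratic maps [13,14].

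Here we treat the whole class (1.1). Let $u_n$ be the degree of $x_n$ in $x_1$ for generic $x_0$. The entropy [15] is $\limsup n^{-1}\log u_n$. An equation is *stationary* if its singularity structure is invariant under $n\to n+1$, and this structure is then its *type*. Precise definitions are given in Section 2, where we show that stationarity is automatic for autonomous mappings, and for meromorphic coefficients with a generic origin of $n$. By a three-point d-P we mean a stationary equation (1.1) with quadratic growth, autonomous cases included.

We shall prove the following.

**(A)** For arbitrary $n$-dependence, $u_{n+1}+u_{n-1}\ge(d_n-2)u_n+2$. In particular, if all $d_n\ge5$, the entropy is at least $\log\frac{3+\sqrt5}{2}$.

**(B)** For a stationary equation, let $\kappa$ be the weight of its type, defined in (3.1). The degrees are bounded if $\kappa<2$, and the entropy is positive if $\kappa>2$. If $\kappa=2$, the growth is quadratic when all singularities are confined and linear otherwise.

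**(C)** Exactly 58 types have quadratic growth. Five types and one infinite series have linear growth. All of them occur.

**(D)** Every three-point d-P is a limit of the generic equation of its type.

## 2. Singularity types of three-point mappings.

To handle multiple roots and unconfined singularities uniformly, we use the Picard–Manin lattice [16].

Each pair $(x_n,x_{n+1})$ generates the field $F=\mathbb C(x_0,x_1)$, and so defines a model $Q_n=\mathbb P^1\times\mathbb P^1$ of $F$. Let $Z$ be the union, under pull-back, of the Picard groups of all smooth projective models of $F$. It carries the intersection form and the linear form $\omega(v)=-K\cdot v$, where $K$ is the canonical class of any model on which $v$ is defined.

Let $h_n$ be the class of the generic curve $x_n=\text{const}$, so that
$$u_n=h_n\cdot h_0,\qquad d_n=h_{n+1}\cdot h_{n-1}.$$
Let $B_n$ be the set of total exceptional classes of all points of $Q_n$, infinitely near points included. Then $h_n$, $h_{n+1}$ and $B_n$ form a basis of $Z$. We have $h_n^2=0$, $h_n\cdot h_{n+1}=1$ and $\omega(h_n)=2$. Each $e\in B_n$ is orthogonal to the other basis vectors, with $e^2=-1$ and $\omega(e)=1$. Moreover $e\cdot h_k\ge0$ for all $k$, this number being a multiplicity.

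Take $e\in B_{n-1}$ and expand it in the next basis. Since $e\cdot h_n=0$ and $e^2=-1$, we get $e=\mu h_n\pm e'$ with $e'\in B_n$ and $\mu=e\cdot h_{n+1}$. Applying $\omega$ gives $2\mu\pm1=1$. So either $\mu=0$ and $e'=e$, or $\mu=1$ and $e'=h_n-e$. In the second case we say that $e$ *flips* at time $n$. The same argument applies backwards, so $e\mapsto e'$ is a bijection $B_{n-1}\to B_n$.

These bijections arrange the exceptional classes into *strands* $e_i(n)\in B_n$, $n\in\mathbb Z$. Let $T_i$ be the set of times at which strand $i$ flips, and let $I_n=\{i:n\in T_i\}$. The strands that never flip are exactly those orthogonal to every $h_k$, and we discard them. Expanding $h_{n+1}$ in the basis of $Q_{n-1}$, we obtain
$$h_{n+1}=h_{n-1}+d_nh_n-\sum_{i\in I_n}e_i(n-1),\qquad e_i(n)=\begin{cases}h_n-e_i(n-1),&i\in I_n,\\ e_i(n-1),&i\notin I_n.\end{cases}\tag{2.1}$$
The condition $h_{n+1}^2=0$ gives $|I_n|=2d_n$.

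**a) The bound on the degree.** Put $m_i(n)=e_i(n)\cdot h_0\ge0$. Then
$$h_0=u_{n+1}h_n+u_nh_{n+1}-\sum_i m_i(n)e_i(n),$$
and applying $\omega$ gives $\sum_i m_i(n)=2(u_n+u_{n+1})-2$. For $i\in I_n$ we have $m_i(n-1)+m_i(n)=u_n$. Summing over $I_n$,
$$2d_nu_n\le2(u_{n-1}+2u_n+u_{n+1})-4,$$
which is the inequality in (A).

Suppose all $d_n\ge5$ and put $\lambda=(3+\sqrt5)/2$. Then $u_{n+1}-\lambda u_n\ge\lambda^{-1}(u_n-\lambda u_{n-1})$. Since $u_0=0$ and $u_1=1$, we get $u_n\ge\lambda^{n-1}$ for $n\geq1$. This proves (A).

**b) Stationary equations.** We call (1.1) *stationary* if, for every nonempty $T\subset\mathbb Z$, equally many strands have flip set $T$ and flip set $T+1$. Then $d_n=d$ is constant.

Stationarity holds whenever an automorphism $\sigma$ of the field $\mathbb C$ takes the coefficients at time $n$ to those at time $n+1$, for all $n$. Indeed, extend $\sigma$ to $F$ by $x_0\mapsto x_1$, $x_1\mapsto x_2$. Then $\sigma x_n=x_{n+1}$ for all $n$. Thus $\sigma$ induces an isometry of $Z$ taking $h_n$ to $h_{n+1}$ and $B_n$ to $B_{n+1}$, which shifts the flip sets by one.

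This covers autonomous mappings. It also covers coefficients $c(n+n_0)$, with the functions $c$ meromorphic on $\mathbb C$, for all $n_0$ outside a countable set. The integer translates of these functions generate a countable field over $\mathbb Q$. If $n_0$ is not a zero or pole of any of its nonzero elements, evaluation at $n_0$ embeds this field in $\mathbb C$. The shift becomes an automorphism of a subfield of $\mathbb C$, and so extends to $\mathbb C$. Additive, multiplicative and elliptic dependence on $n$ are all of this kind.

**c) Cycles and chains.** In a stationary equation every infinite flip set $T$ is periodic. Indeed the sets $T-t$, $t\in T$, are flip sets containing $0$, and there are at most $2d$ of those. The strands can therefore be grouped into blocks of two kinds.

i) A *cycle* $(\ell_1\ldots\ell_r)$ consists of $L=\sum\ell_j$ strands. Their flip sets are the translates of a set of minimal period $L$ with successive gaps $\ell_1,\dots,\ell_r$. The word is defined up to rotation, and is not a repetition of a shorter word.

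ii) A *chain* $[\ell_1\ldots\ell_{r-1}]$ has one strand for each translate of an $r$-element set with these gaps.

Each block contributes $r$ strands to $I_n$, so that
$$\sum r=2d.\tag{2.2}$$
The *type* is this finite collection of blocks. An exponent will denote a repeated block. We say that all singularities are confined if there are no chains.

When the roots of $\Delta$, viewed as a form of degree $2d$, are simple, the type is found by ordinary singularity analysis. The class $h_n-e$ is that of a contracted line $x_n=\xi$, where $\Delta(\xi)=0$. A gap $\ell$ is a pattern entering through $x_n=\xi$ and leaving through a root $x_{n+\ell}=\xi'$. The next gap belongs to the pattern that enters through $\xi'$.

For example, $x_{n+1}x_{n-1}=x_n+b$ with generic $b$ has the patterns
$$\{-b,0,-1,\infty,\infty,-1,0,-b\},\qquad\{\infty,\infty\},$$
so its type is $(7)(1)$. The standard d-P$_{\rm III}$ of [1] has type $(2)^4$, and the standard d-P$_{\rm IV}$ and d-P$_{\rm V}$ have type $(2)^2(1)^4$.

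## 3. The integrability criterion.

For a cycle with $r$ even, put $a=\ell_1+\ell_3+\cdots$ and $b=\ell_2+\ell_4+\cdots$. The weight $\kappa$ of a type is the sum of the following weights of its blocks:
$$\begin{array}{c|cc}&r\text{ odd}&r\text{ even}\\\hline \text{cycle}&L/4&ab/(a+b)\\ \text{chain}&\infty&\ell_1+\ell_3+\cdots+\ell_{r-1}\end{array}\tag{3.1}$$
As in [12,16], the growth is governed by the fixed vectors of an isometry. For three-point mappings these vectors can be written down.

Let $H$ be the real Hilbert space of sums $v=ph_0+qh_1-\sum\mu_ie_i(0)$, with $\|v\|^2=p^2+q^2+\sum\mu_i^2$. With $P=h_0+h_1$ we have
$$v^2=(v\cdot P)^2-\|v\|^2.\tag{3.2}$$
Let $\pi$ permute the strands within each block so that $T_{\pi i}=T_i+1$. Define $w$ by $h_0\mapsto h_1$, $h_1\mapsto h_2$ and $e_i(0)\mapsto e_{\pi i}(1)$. It is bounded and preserves the intersection form. By (2.1), $wh_n=h_{n+1}$ and $we_i(n)=e_{\pi i}(n+1)$ for all $n$.

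**Lemma.** *A fixed vector $v$ of $w$ with $v\cdot h_0=1$ exists if and only if $\kappa<\infty$. The largest value of $v^2$ is then $2-\kappa$. It is attained at a finite rational combination $\delta$ of the basis vectors.*

*Proof.* Such a $v$ has $v\cdot h_n=1$ for all $n$. The numbers $\theta_i(n)=v\cdot e_i(n)$ satisfy $\theta_{\pi i}(n+1)=\theta_i(n)$. They change from $\theta$ to $1-\theta$ at a flip, and are otherwise constant. We have $v^2=2-\sum_i\theta_i(0)^2$, and we evaluate this sum block by block.

In a cycle, the numbers $\theta_i(0)$ are the values taken along one strand during one period $L$. If $r$ is odd, periodicity forces $\theta=1/2$, and the contribution is $L/4$. If $r$ is even, the contribution is $a\theta^2+b(1-\theta)^2$. Its minimum is $ab/(a+b)$, attained at $\theta=b/(a+b)$.

In a chain, the numbers $\theta_i(0)$ are all the values taken along one strand. Square summability forces $\theta=0$ before the first flip and after the last. Hence $r$ is even, and the contribution is $\ell_1+\ell_3+\cdots+\ell_{r-1}$. Altogether $v^2\le2-\kappa$.

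Conversely, let $\kappa<\infty$. Take the minimising values $\theta_i(n)$ and put
$$\delta=h_0+h_1-\sum\theta_i(0)e_i(0).$$
The finite sum $\sum_i\theta_i(n)$ is independent of $n$. Comparing $n=0$ with $n=1$ gives $\sum_{i\in I_1}\theta_i(0)=d$. Then (2.1) gives $\delta\cdot h_2=1$ and $\delta\cdot e_i(1)=\theta_i(1)$. Hence $\delta=h_1+h_2-\sum\theta_i(1)e_i(1)=w\delta$. ∎

We now prove (B). By (3.2), all $h_n$ lie in the closed convex cone $C=\{v:\|v\|\le v\cdot P\}$, and $h_n\cdot P=u_n+u_{n-1}\ge1$.

**a) $\kappa>2$.** Suppose that the entropy vanishes. Then $S_\rho=\sum_{n\ge0}\rho^nh_n$ converges for $0<\rho<1$, and $S_\rho\cdot P\to\infty$ as $\rho\to1$. The vectors $v_\rho=S_\rho/(S_\rho\cdot P)$ lie in $C$, have norm at most 1, and satisfy
$$v_\rho-\rho\,wv_\rho=h_0/(S_\rho\cdot P)\longrightarrow0.$$
A weak limit $v$ is fixed by $w$, lies in $C$, and has $v\cdot h_0=v\cdot h_1=1/2$. As $(2v)^2\ge0$, this contradicts the Lemma.

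**b) $\kappa<2$.** Now $\delta^2>0$, so the form is negative definite on $\delta^\perp$. Write $h_n=\delta/\delta^2+y_n$, where $y_n\in\delta^\perp$ and $y_n^2=-1/\delta^2$. The Cauchy–Schwarz inequality gives
$$u_n\le\frac2{2-\kappa}.$$

**c) $\kappa=2$.** First, $u_n$ is unbounded. Otherwise the vectors $w^nP$, $n\ge0$, would form a bounded sequence in the closed convex set $\{v\in C:v^2\ge2\}$. A weak limit of their averages would be a fixed vector of positive square, contradicting the Lemma.

Next, $\delta^2=0$, so the form is negative definite on $\delta^\perp/\mathbb R\delta$. The vector $\beta=h_1-h_0$ lies in $\delta^\perp$, has $\beta^2=-2$, and
$$u_n=-\tfrac12(h_n-h_0)^2=-\tfrac12(\beta+w\beta+\cdots+w^{n-1}\beta)^2.\tag{3.3}$$

i) *No chains.* Here $H$ is finite-dimensional and $w$ preserves a lattice in $\delta^\perp/\mathbb R\delta$, so it has finite order on this quotient. Split $\beta$ there into its invariant part and the orthogonal remainder. Then (3.3) gives
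$$u_n=\gamma n^2+(\text{a periodic function}),$$
and $\gamma>0$ because $u_n$ is unbounded. Also $h_n-h_0$ is $O(n)$ modulo $\delta$, so pairing with $P$ shows that
$$h_n/n^2\longrightarrow\gamma\delta.\tag{3.4}$$

ii) *Chains of total weight $c>0$.* In $\sum\theta_i(0)$ a cycle contributes twice its weight and a chain contributes its weight. Hence $\omega(\delta)=4-2(2-c)-c=c$.

Put $s=(u_n+u_{n-1})/2$ and $y=h_n-s\delta$. Then $y\cdot P=0$, and (3.2) gives $\|y\|^2=2s$. The coordinates $\mu_i$ of $y$ have sum $-\omega(y)=cs-2$. By (2.1), at most $2dn+O(1)$ of them are nonzero. Therefore
$$(cs-2)^2\le(2dn+O(1))\,2s,$$
and $u_n=O(n)$.

Now consider $u_n$, $u_{n+1}$ and the $m_i(n)$ of the finitely many strands having flips both at times $\le n$ and at times $>n$. For $n\ge0$, a strand that has not yet flipped has $m_i(n)=0$. So these numbers, relabelled by $\pi$, evolve by a constant matrix. It follows that $u_n=ng(n)+O(1)$, where $g$ is a finite combination of exponentials of modulus one.

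By (3.3), $|\sqrt{u_{n+1}}-\sqrt{u_n}|\le1$. Hence $g(n+1)-g(n)\to0$, and $g$ is constant. It is positive because $u_n$ is unbounded. This completes the proof of (B).

Note that the lengths of the patterns alone do not decide integrability. The type $(6)(3)$ has $\kappa=9/4$, whereas the single cycle $(6\,3)$, made of the same lengths, has $\kappa=2$.

## 4. The list of integrable types.

We now solve $\kappa=2$ subject to (2.2).

**a) Quadratic growth.** Call a cycle *balanced* if $r$ is odd or $a=b$. Its weight is then $L/4$. Let $M$ be the total length of the balanced cycles. By (2.2) the number of cycles with $r$ odd is even, so $M\ne1$.

Denote an unbalanced cycle by $\langle a,b\rangle$ with $a>b$. Its weight lies in $[2/3,1)$ for $b=1$ and in $[6/5,2)$ for $b=2$. It is at least $12/7$ for $b=3$, and exceeds 2 for $b\ge4$. The unbalanced weights add up to $2-M/4$, so there are at most three unbalanced cycles.

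i) With none, $M=8$.

ii) With one, its weight is $3/4$, $1$, $5/4$, $3/2$ or $2$. The values $1$ and $5/4$ are not attained. The others give $\langle3,1\rangle$ with $M=5$, $\langle6,2\rangle$ with $M=2$, and $\langle6,3\rangle$ with $M=0$.

iii) With two, the sum is $3/2$ or $2$. If both have $b=1$, the sum is $3/2$, so $1/(a+1)+1/(a'+1)=1/2$. This gives $\langle3,1\rangle^2$ or $\langle5,1\rangle\langle2,1\rangle$, with $M=2$. Otherwise one weight lies in $[6/5,4/3]$ and the sum is 2. This gives $\langle3,2\rangle\langle4,1\rangle$ or $\langle4,2\rangle\langle2,1\rangle$.

iv) With three, the only possibility is $\langle2,1\rangle^3$.

It remains to write out the words. All gaps have one digit, so we omit separators. The cycles with $r$ odd and $L\le3$ are $(1)$, $(2)$ and $(3)$. For $4\le L\le7$, let $C_L$ stand for any one of the following:

- $C_4$: $(4),(211)$
- $C_5$: $(5),(311),(221)$
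- $C_6$: $(6),(411),(321),(312),(21111)$
- $C_7$: $(7),(511),(421),(412),(331),(322),(31111),(22111),(21211)$

The balanced cycles with $r$ even and $L\le8$ are $(2211)$, $(3311)$, $(3212)$ and $(221111)$.

In the table, $N$ is the number of strands, that is, of points to be blown up. The number $k$ is the least positive integer for which $k\delta$ is integral.

| Types | Number | $N$ | $k$ |
|---|---|---|---|
| $C_7(1),\ C_6(2),\ C_5(3),\ C_4C_4'$ | $9+5+3+3$ | 8 | 2 |
| $C_5(1)^3,\ C_4(2)(1)^2,\ (3)^2(1)^2,\ (3)(2)^2(1),\ (2)^4$ | $3+2+1+1+1$ | 8 | 2 |
| $(3)(1)^5,\ (2)^2(1)^4,\ (1)^8$ | 3 | 8 | 2 |
| $(2211)(1)^2,\ (3311),\ (3212),\ (221111)$ | 4 | 8 | 2 |
| $(63)$, $(5112)$, $(4122)$, $(3132)$, $(2142)$, $(1152)$, $(411111)$, $(312111)$, $(311121)$ | 9 | 9 | 3 |
| $(42)(21),\ (3111)(21)$ | 2 | 9 | 3 |
| $(21)^3$ | 1 | 9 | 3 |
| $(31)C_4(1),\ (31)(3)(2),\ (31)(2)(1)^3$ | 4 | 9 | 4 |
| $(62)(1)^2,\ (5111)(1)^2,\ (4121)(1)^2$ | 3 | 10 | 4 |
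| $(31)^2(1)^2$ | 1 | 10 | 4 |
| $(32)(41),\ (2111)(41)$ | 2 | 10 | 5 |
| $(51)(21)(1)^2$ | 1 | 11 | 6 |

There are 35 types with $N=8$ and 23 *exceptional* types with $N>8$, making 58 in all.

No QRT mapping has an exceptional type. Suppose that an autonomous mapping with quadratic growth has a nonconstant rational invariant, and let $g\in Z$ be the class of its generic level curve. Then $g^2=0$, and the degree $m=g\cdot h_n$ of the invariant in either variable is independent of $n$. By (3.4), $g\cdot\delta=0$. Two orthogonal isotropic classes are proportional, so $g=m\delta$. Thus $k$ divides $m$, whereas a QRT invariant has $m\le2$.

**b) Linear growth.** The chains of weight 2 are $[2]$ and $[1\,\ell\,1]$, and the only chain of weight 1 is $[1]$. Cycles of total weight 1 must be balanced with $M=4$, since an unbalanced cycle would require $M=1$. The types are therefore
$$[2],\quad[1]^2,\quad[1](3)(1),\quad[1](2)^2,\quad[1](1)^4,\quad[1\,\ell\,1]\ \ (\ell\ge1).$$

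## 5. Explicit forms of the equations.

To finish the proof of (C), we show that every finite collection of blocks satisfying (2.2) with $d\ge1$ is the type of an equation. We use the ancillary representation $x_n=\xi^2$ of [7,17], which was also used for full deautonomisation in [10].

Given the flip sets, choose numbers $z_n$ and $t_i(n)$, and put $A_i(n)=z_n-t_i(n-1)$. We require
$$t_i(n)=\begin{cases}2z_n-t_i(n-1),&i\in I_n,\\ t_i(n-1),&i\notin I_n,\end{cases}\qquad\sum_{i\in I_n}A_i(n)=2(z_{n+1}-z_{n-1}),\tag{5.1}$$
together with a nondegeneracy condition:

$(*)$ For each $n$ we have $z_{n+1}\ne z_n$, and the $A_i(n)$ of all strands are nonzero with distinct squares.

Such numbers exist. Take $z_0$, $z_1$ and the $t_i(0)$ linearly independent over $\mathbb Q$. Each step of (5.1) is an invertible rational linear substitution, so the independence persists for all $n$ and implies $(*)$.

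With $\alpha=z_n-z_{n-1}$ and $\beta=z_{n+1}-z_n$, the equation is
$$\frac{x_{n+1}-(\xi-\beta)^2}{x_{n+1}-(\xi+\beta)^2}\;\frac{x_{n-1}-(\xi-\alpha)^2}{x_{n-1}-(\xi+\alpha)^2}=\prod_{i\in I_n}\frac{\xi-A_i}{\xi+A_i},\qquad x_n=\xi^2.\tag{5.2}$$
Its polynomial form is $(G(\xi)-G(-\xi))/2\xi=0$, where
$$G(\xi)=\big(x_{n+1}-(\xi-\beta)^2\big)\big(x_{n-1}-(\xi-\alpha)^2\big)\prod_{i\in I_n}(\xi+A_i).$$
By (5.1) the coefficient of $\xi^{2d+3}$ in $G$ vanishes. So (5.2) has the form (1.1), with degrees at most $d$. Its determinant is
$$\Delta=-4\alpha\beta\prod_{i\in I_n}(x_n-A_i^2).$$
This has $2d$ simple roots, so the $f_j$ have no common factor and their largest degree is exactly $d$.

Consider the points $p_i(n)=\big((t_i(n)-z_n)^2,(t_i(n)-z_{n+1})^2\big)$ of $Q_n$. Thus $p_i(n-1)=((A_i-\alpha)^2,A_i^2)$. We put $\xi=A_i$ in the equation.

i) If $i\notin I_n$, then $\Delta\ne0$ and the mapping is a local isomorphism. It sends $p_i(n-1)$ to $(A_i^2,(A_i+\beta)^2)=p_i(n)$.

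ii) If $i\in I_n$, the equation factorises as
$$\big(x_{n+1}-(A_i-\beta)^2\big)\big(x_{n-1}-(A_i-\alpha)^2\big)=0.$$
The root of $\Delta$ being simple, the mapping blows up $p_i(n-1)$ and contracts the line $x_n=A_i^2$ to $(A_i^2,(A_i-\beta)^2)=p_i(n)$. This is a flip.

We have found all $2d$ flips at each time, so (5.2) has the prescribed type. This proves (C).

Seven of the eight exceptional rows of the table have a representative in simple closed form. Take pairs of positive integers $(a_j,b_j)$, $j=1,\dots,d$, and put
$$\kappa_j=\frac{a_jb_j}{a_j+b_j},\qquad\nu_j=\frac{a_j-b_j}{2(a_j+b_j)},\qquad\tau=n+n_0.$$
Assume that $\sum\kappa_j=2$ and that $n_0,c_1,\dots,c_d$ are algebraically independent. Then
$$\frac{x_{n+1}-(\xi-\tau-\frac12)^2}{x_{n+1}-(\xi+\tau+\frac12)^2}\;\frac{x_{n-1}-(\xi-\tau+\frac12)^2}{x_{n-1}-(\xi+\tau-\frac12)^2}=\prod_{j=1}^d\frac{(\xi-\kappa_j\tau)^2-(\nu_j\tau^2+c_j)^2}{(\xi+\kappa_j\tau)^2-(\nu_j\tau^2+c_j)^2}\tag{5.3}$$
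is a d-P of type $(a_1b_1)\cdots(a_db_d)$, where a pair $(a\,a)$ means $(a)^2$.

To verify this, take $z_n=\tau^2/2$ and $A^\pm_j(\tau)=\kappa_j\tau\pm(\nu_j\tau^2+c_j)$. Use $A_j^-$ at the start of a gap $a_j$, and $A_j^+$ at the start of a gap $b_j$. Dropping the index $j$, we have
$$A^-(\tau)+A^+(\tau+a)=z_{n+a}-z_n,\qquad A^+(\tau)+A^-(\tau+b)=z_{n+b}-z_n.$$
These identities say that $t_i$ is constant between flips. The last condition in (5.1) reads $2\tau\sum\kappa_j=4\tau$, which is exactly $\kappa=2$.

As for $(*)$, the $A_i(n)$ belonging to one pair are
$$\nu\tau^2+c+\frac{b\,[(2l-a)\tau+l(a-l)]}{a+b}\quad(1\le l\le a),$$
$$-\nu\tau^2-c+\frac{a\,[(2l'-b)\tau+l'(b-l')]}{a+b}\quad(1\le l'\le b).$$
They are nonzero and distinct. Two of them could be opposite only if they came from different lines. The constant terms would then force $l=a$ and $l'=b$, but in that case their sum is $2ab\tau/(a+b)\ne0$. Different pairs are separated by the $c_j$.

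Thus (5.3) realises the types
$$(63),\quad(42)(21),\quad(21)^3,\quad(62)(1)^2,\quad(31)^2(1)^2,\quad(32)(41),\quad(51)(21)(1)^2.$$
The parameters $A_j^\pm$ of the unbalanced cycles are *quadratic* in $n$, unlike the linear and periodic parameters of the familiar additive d-P's.

## 6. Coalescences and limits within a type.

We turn to (D). Consider any stationary equation without chains. Its strands define $N$ points of $Q_0$, possibly infinitely near.

If one of these points, $q$, is infinitely near a point $p$, then $e_p\cdot h_k\ge e_q\cdot h_k$ for all $k$. So $p$ is also one of the $N$ points. We may therefore blow them up in succession, obtaining a surface $X$. By (2.1), every $h_n$ lies in $\operatorname{Pic}X$. Hence $x_n:X\to\mathbb P^1$ is a morphism with rational generic fibre, and
$$\dim H^0(X,h_n)=2,\qquad H^1(X,h_n)=0.\tag{6.1}$$
In particular, the labelled points and their flip sets determine the equation up to homographies of the individual $x_n$.

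All ordered sequences of $N$ blow-ups of $\mathbb P^1\times\mathbb P^1$ form a smooth family $X_s$ over a smooth irreducible variety $S$, birational to $(\mathbb P^1\times\mathbb P^1)^N$ [18]. The Picard groups of the $X_s$ are identified by their standard bases. Let $X=X_{s_0}$.

By (6.1) and the base change theorem [19], the two sections defining $x_n$ extend over a Zariski neighbourhood $U_n$ of $s_0$. After shrinking $U_n$ they have no common zero, and so define morphisms $x_n^s:X_s\to\mathbb P^1$ of class $h_n$.

Let $s\in\bigcap_nU_n$. Since $h_n\cdot h_{n+1}=1$, each pair $(x_n^s,x_{n+1}^s)$ is a birational morphism onto $\mathbb P^1\times\mathbb P^1$. Hence $x_{n+1}^s$ is homographic in $x_{n-1}^s$ over $\mathbb C(x_n^s)$. We obtain an equation (1.1), of degree $h_{n+1}\cdot h_{n-1}=d$.

The classes $e_i(n)$ are orthogonal to $h_n$ and $h_{n+1}$, with square $-1$ and $\omega=1$. They are therefore exceptional classes for this new equation as well. They satisfy (2.1), so the type is unchanged.

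The set $\bigcap U_n$ is the complement of countably many proper subvarieties, and so is dense in $S$. Starting from an equation of Section 5, we conclude that $N$ very general points define an equation of the given type. This is the *generic equation* of that type. It has $2N-6$ parameters modulo homographies. For $N=8$ the points lie on a smooth biquadratic curve, and the surface is Sakai's elliptic one.

Starting instead from an arbitrary equation of the type, let $s\to s_0$ through very general points. For each $n$, any limit of the normalised polynomial relation between $x_{n-1}^s,x_n^s,x_{n+1}^s$ is a nonzero relation of degrees at most $(1,d,1)$ between $x_{n-1},x_n,x_{n+1}$. Such a relation is unique up to a factor. So the coefficients converge projectively to those of the given equation, which proves (D).

A limit may also change the type, as in the coalescence d-P$_{\rm V}\to$ d-P$_{\rm III}$ of [1]. If the result is again a three-point d-P, it belongs to another entry of the same table.

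## 7. Conclusion.

The search for limits and degenerate forms begun in [1] can produce only finitely many singularity types of d-P's. Every three-point d-P, however it is obtained, is a limit of one of 58 generic families. The integrability of a stationary three-point mapping is decided by adding the weights (3.1).

The eight-point types are the ground explored in [1,4,7,8]. We have not matched them one by one with the equations found there, and we claim for them only the proof that the list is complete. Among the exceptional types, $(63)$ is already represented by the nine-point example in the introduction of [6]. Other isolated non-QRT mappings in the literature may also turn out to be exceptional. To our knowledge, the criterion, the full list and the exceptional equations (5.3) are new. In view of Mase's theorem, the latter should be regarded as new three-point equations rather than as new transcendents.

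Two questions have not been treated: the continuous limits of the exceptional equations, and the classification of systems whose singularity structure alternates with $n$. Formula (2.1) and the bound (A) remain valid for such systems.
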